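\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Coroll}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}}
\def\cN{{\mathcal N}} \def\cC{{\mathcal C}} \def\cJ{{\mathcal J}}
\def\ee{{\mathbf e}} \def\eps{\varepsilon}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Summable contraction\\ for index-$1$ singular dominated splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a vector field with Lipschitz derivative, in any dimension, and a compact invariant set with an index-$1$ singular dominated splitting. We prove that the norm of the rescaled linear Poincar\'e flow along the one-dimensional bundle is integrable over every regular forward orbit, except on finitely many normally expanded irrational tori and on periodic orbits of bounded period. Nothing is assumed about periodic orbits or invariant measures.

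It follows that every other regular point has a $2$-dimensional stable disc, and that every other regular ergodic measure has a negative Lyapunov exponent. When there is no exceptional orbit, the set is partially hyperbolic. This strengthens theorems of Crovisier and Yang and extends the Ma\~n\'e--Pujals--Sambarino theorem to singular flows in every dimension.
\end{abstract}

\section{Introduction}

Throughout the paper $X$ is a vector field on a closed Riemannian manifold $M$, with flow $(\varphi_t)_{t\in\RR}$. The set of its zeros is $\sing(X)$. Points outside this set, and invariant measures which do not charge it, are called \emph{regular}. We say that $X$ is $C^{1,1}$ if it is $C^1$ with Lipschitz derivative.

The stable set of a regular orbit is governed by the action of the flow on the normal spaces $\cN_x=X(x)^\perp$. This action is Liao's \emph{linear Poincar\'e flow}: $\psi_t(v)$ is the component of $D\varphi_t(v)$ orthogonal to $X$. Near the singularities it is better to measure normal vectors in units of the speed, which gives the \emph{rescaled} flow
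$$\psi^*_t(v)=\frac{\|X(x)\|}{\|X(\varphi_t(x))\|}\,\psi_t(v),\qquad v\in\cN_x.$$
We work in the setting of Crovisier and Yang~\cite{CY3}, except that we do not need $DX$ to be invertible at the singularities.

\begin{Definition}\label{d.singular}
A compact invariant set $\Lambda$ has an \emph{index-$1$ singular dominated splitting} if:
\begin{itemize}
\item[--] over $\Lambda\setminus\sing(X)$ there are a $\psi_t$-invariant splitting $\cN=\cN^{cs}\oplus\cN^{cu}$ with $\dim\cN^{cs}=1$, and $\tau>0$, such that $2\|\psi_\tau v\|\le\|\psi_\tau v'\|$ for all unit vectors $v\in\cN^{cs}(x)$, $v'\in\cN^{cu}(x)$;
\item[--] each singularity $\sigma\in\Lambda$ has a dominated splitting $T_\sigma M=E^{ss}\oplus E^{cu}$, where $E^{ss}$ is a contracted line whose strong stable manifold $W^{ss}(\sigma)$ meets $\Lambda$ only at $\sigma$.
\end{itemize}
\end{Definition}

The main theorem of~\cite{CY3} concerns a $C^2$ vector field and a regular ergodic measure whose support has such a splitting. Suppose that each periodic orbit in the support has a negative Lyapunov exponent, and that the dynamics on the support is not an irrational flow on a torus. Then almost every point $x$ lies in a $2$-dimensional disc whose orbits converge to the orbit of $x$ after a reparametrization of time.

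We remove the hypothesis on periodic orbits, treat every orbit, and obtain a contraction of the derivative. Two definitions are needed.

\begin{Definition}
A \emph{stable disc} at a regular point $x\in\Lambda$ is an embedded $2$-dimensional $C^1$ disc through $x$, tangent to $X$ everywhere and to $\cN^{cs}(x)\oplus\RR X(x)$ at $x$, such that each of its points $y$ satisfies $d(\varphi_{t+s}(y),\varphi_t(x))\to0$ as $t\to+\infty$, for some $s=s(y)\in\RR$.
\end{Definition}

This is a topologically stable disc in the sense of~\cite{CY3} for which the reparametrizations are translations.

\begin{Definition}
A \emph{normally expanded irrational torus} is an invariant $C^1$ surface in $\Lambda\setminus\sing(X)$, tangent to $\cN^{cs}\oplus\RR X$, over which $\cN^{cu}$ is uniformly expanded, and on which the flow is topologically equivalent to an irrational linear flow of $\TT^2$.
\end{Definition}

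\begin{theoremalph}\label{t.main}
Let $X$ be a $C^{1,1}$ vector field and $\Lambda$ a compact invariant set with an index-$1$ singular dominated splitting. There exist $T>0$ and finitely many (possibly zero) normally expanded irrational tori in $\Lambda$ with the following property. If a regular point $x\in\Lambda$ is neither in one of these tori nor periodic with period at most $T$, then
\begin{equation}\label{e.main}
\int_0^{\infty}\|\psi_t^*|_{\cN^{cs}(x)}\|\,dt<\infty,
\end{equation}
and $x$ has a stable disc.
\end{theoremalph}

For measures, this says that a vanishing exponent along $\cN^{cs}$ occurs only in the two classical examples.

\begin{Coroll}\label{c.measure}
Let $X$ be a $C^{1,1}$ vector field and $\mu$ a regular ergodic measure whose support has an index-$1$ singular dominated splitting. If the support is neither a periodic orbit nor a normally expanded irrational torus, then the Lyapunov exponent of $\mu$ along $\cN^{cs}$ is negative.
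\end{Coroll}

Theorem~\ref{t.main} gives no uniform bound on the integral. Such a bound holds when there is no exceptional orbit.

\begin{theoremalph}\label{t.uniform}
In the setting of Theorem~\ref{t.main}, assume that each regular periodic orbit in $\Lambda$ has a negative Lyapunov exponent and that $\Lambda$ contains no normally expanded irrational torus. Then $\psi^*_t$ contracts $\cN^{cs}$ uniformly. Moreover the tangent flow has a dominated splitting $T_\Lambda M=E^{ss}\oplus E^{cu}$, where $E^{ss}$ is a uniformly contracted line bundle and $X$ is tangent to $E^{cu}$.
\end{theoremalph}

A normally expanded irrational torus is a repeller, and its invariant measure has no negative exponent. So Theorem~\ref{t.uniform} applies under the hypotheses of both theorems of the introduction of~\cite{CY3}, the one for measures and the one for compact sets: the sets considered there are partially hyperbolic. By suspension we also get a statement for maps.

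\begin{Coroll}\label{c.diffeo}
Let $f$ be a $C^{1,1}$ diffeomorphism of $M$ and $\Lambda$ a compact invariant set with a dominated splitting $E\oplus F$, $\dim E=1$. Then $\sum_{n\ge0}\|Df^n|_{E(x)}\|<\infty$ for all $x\in\Lambda$, except for periodic points of bounded period and for the points of finitely many normally expanded periodic circles in $\Lambda$ with irrational rotation number. If there is no such circle and $E$ is contracted over each periodic orbit, then $E$ is uniformly contracted.
\end{Coroll}

The class $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$, and the condition on $W^{ss}(\sigma)$ cannot be dropped; see Section~\ref{ss.examples}.

Results of this type go back to Denjoy and Schwartz~\cite{Sc}. Uniform hyperbolicity and the bound on the periods are due to Ma\~n\'e~\cite{Ma} for one-dimensional maps and to Pujals and Sambarino~\cite{PS1,PS2} for $C^2$ surface diffeomorphisms. In higher dimension, uniform hyperbolicity was obtained in~\cite{PS3,CP} under additional assumptions on the complementary bundle. For $C^2$ diffeomorphisms, the last assertion of Corollary~\ref{c.diffeo} was announced by Crovisier, Pujals and Sambarino (see~\cite[Theorem 4.4]{Cr}); we know of no published proof. For $C^2$ vector fields in dimension three, Theorem~\ref{t.uniform} is due to Arroyo and Rodriguez Hertz~\cite{ARH} without singularities, and to Crovisier and Yang~\cite{CY1} with hyperbolic singularities.

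Our proof does not use these theorems and needs no Markov boxes. Its new part is Section~\ref{s.arc}: from one orbit along which~\eqref{e.main} fails, we build an arc contained in $\Lambda$ and tangent to $\cN^{cs}$, as a limit of polygons joining points of that orbit. Several other ingredients are borrowed. The rescaled Poincar\'e maps come from~\cite{GY,CY2} and the distortion estimate is that of Schwartz. The Lipschitz holonomy and the $\delta$-intervals come from Pujals and Sambarino. The use of Pliss times to avoid the singularities, and of returns shifting to the left and to the right, follows~\cite{CY3}.

\section{Rescaled dynamics with a dominated splitting}\label{s.local}

From now on $X$ and $\Lambda$ are as in Theorem~\ref{t.main} and $\Lambda^*=\Lambda\setminus\sing(X)$. For $y\in\Lambda^*$ we set
$$a_t(y)=\|\psi^*_t|_{\cN^{cs}(y)}\|,\qquad S(y)=\sum_{n\ge0}a_n(y),\qquad S^-(y)=\sum_{n\ge0}a_{-n}(y).$$
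The function $a_t$ is a multiplicative cocycle, bounded away from $0$ and $\infty$ for bounded $t$. So~\eqref{e.main} means $S(x)<\infty$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Poincar\'e maps}\label{ss.poincare}

At a regular point $y$ we use the chart $\iota_y(u)=\exp_y(\|X(y)\|u)$, defined on a ball of $T_yM$ of uniform radius. Distances between nearby regular points are measured in these charts, and a small vector $u\in\cN_y$ is identified with the point $\iota_y(u)$.

In the chart, $X$ has norm $1$ at the origin and its derivative is bounded and Lipschitz, uniformly in $y$. Hence there are flow boxes of uniform size. For $|t|\le2$ the ratio $\|X(\varphi_t(y))\|/\|X(y)\|$ is bounded away from $0$ and $\infty$, so $\iota_{\varphi_t(y)}^{-1}\circ\varphi_t\circ\iota_y$ is uniformly $C^{1,1}$. By the implicit function theorem, the holonomy $P_t\colon\cN_y\to\cN_{\varphi_t(y)}$ of the flow is defined on a ball of uniform radius, and
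\begin{equation}\label{e.poincare}
\|DP_t(u)-\psi_t^*\|\le C\|u\|,\qquad|\theta-t|\le C\|u\|,
\end{equation}
where $\theta$ is the flight time from $u$ to $P_t(u)$. For larger $|t|$ we compose these maps, as long as the images remain small.

We say that the orbit of $u$ \emph{follows} that of $y$ within $\delta$ when $\|P_t(u)\|\le\delta$ for the times considered. For small $\delta$, the two orbits then stay $C\delta$-close after a change of time, which alters each unit of time by at most $C\delta$. The Poincar\'e maps along the two orbits are conjugate by the holonomies inside flow boxes, and these are uniformly bi-Lipschitz. In particular the relation ``follows within $\delta$'' is symmetric and transitive, up to multiplying $\delta$ by a constant. This is the Global invariance of~\cite{CY2}; we use it freely to change the reference orbit.

\subsection{Singularities}

As in~\cite{LGW}, let $\widetilde\Lambda$ be the closure of $\{(y,X(y)/\|X(y)\|):y\in\Lambda^*\}$ in the unit tangent bundle. The cocycle $\psi^*$ extends continuously to $\widetilde\Lambda$: over $(y,u)$ it sends $v\in u^\perp$ to the component of $D\varphi_t(v)/\|D\varphi_t(u)\|$ orthogonal to $D\varphi_t(u)$. A dominated splitting extends continuously to the closure. Since $\widetilde\Lambda$ is compact, the angle between $\cN^{cs}$ and $\cN^{cu}$ is bounded below, and these bundles and $\log a_{\pm1}$ are uniformly continuous in the rescaled charts.

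\begin{Lemma}\label{l.singular}
For every large $t$ there is an open neighborhood $V$ of $\Lambda\cap\sing(X)$ such that $a_t\le e^{-3}$ and $a_{-t}\ge e^3$ on $V\cap\Lambda^*$.
\end{Lemma}

\begin{proof}
Let $(\sigma,u)\in\widetilde\Lambda$ with $X(\sigma)=0$. We first show that $u\in E^{cu}$. Choose $\tau>0$ and $\kappa<1$ with
$$\|D\varphi_\tau|_{E^{ss}}\|<\kappa<\|D\varphi_{-\tau}|_{E^{cu}}\|^{-1}.$$
On a small ball $U$ around $\sigma$, the map $D\varphi_{-\tau}$ preserves a narrow cone around $E^{ss}$ and expands its vectors by $1/\kappa$. If $u\notin E^{cu}$, then after a fixed backward iteration we get points $y_n\to\sigma$ of $\Lambda^*$ with $X(y_n)$ in this cone. The speed grows geometrically under backward iteration in $U$, so there is a first iterate $z_n=\varphi_{-m_n\tau}(y_n)$ outside $U$, and $m_n\to\infty$. For $0\le m\le m_n$ we have $\|X(\varphi_{m\tau}(z_n))\|\le C\kappa^m$, hence $d(\varphi_{m\tau}(z_n),y_n)\le C\kappa^m$. A limit point $z\in\Lambda\setminus\{\sigma\}$ of $(z_n)$ satisfies $d(\varphi_{m\tau}(z),\sigma)\le C\kappa^m$ for all $m\ge0$. Thus $z\in W^{ss}(\sigma)$, which is excluded.

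Let $v\ne0$ be the projection to $u^\perp$ of a unit vector of $E^{ss}$. By domination,
$$a_t(\sigma,u)\le C\|\psi_t^*v\|\le C\|D\varphi_t|_{E^{ss}}\|/\|D\varphi_t(u)\|\longrightarrow0.$$
The part of $\widetilde\Lambda$ above $\sing(X)$ is compact and invariant, so the convergence is uniform on it. The lemma follows by continuity.
\end{proof}

Multiplying $X$ by a large constant does not affect our statements. We may thus assume that Lemma~\ref{l.singular} holds for $t=1$, with a set $V$ that we fix, and that
\begin{equation}\label{e.domination}
\|\psi^*_{-t}|_{\cN^{cu}(y)}\|\le\tfrac12e^{-100}a_{-t}(y)\qquad\text{for }y\in\Lambda^*,\ t\in[1,2].
\end{equation}

\subsection{Cones, plaques and distortion}

An \emph{oriented point} is a point $y\in\Lambda^*$ together with a unit vector $\ee\in\cN^{cs}(y)$. Orientations are transported by $\psi_t$. Two nearby oriented points are \emph{compatible} if their vectors are close; this persists as long as one orbit follows the other. We write the vectors of $\cN_y$ as $u=\xi\ee+v$ with $v\in\cN^{cu}(y)$, and introduce the cone $\cC=\{\xi>\|v\|\}$. The next lemma is immediate from~\eqref{e.poincare} and~\eqref{e.domination}.

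\begin{Lemma}[Cones]\label{l.cone}
Let $\delta$ be small, $\|u\|,\|u'\|\le\delta$ and $t\in[1,2]$, and compare $u'-u$ with $P_{-t}(u')-P_{-t}(u)$.
\begin{itemize}
\item[--] If the first vector is in $\cC$, so is the second, and the coordinate $\xi$ is multiplied by $a_{-t}(y)e^{O(\delta)}$.
\item[--] If the first vector is not in $\pm\cC$, the norm of the component $v$ is multiplied by at most $e^{-100}a_{-t}(y)$.
\end{itemize}
\end{Lemma}

We use the plaque family theorem~\cite[Theorem 5.5]{HPS}, in its form for sequences of diffeomorphisms~\cite[Section 2.3]{CY3}. It gives two $C^1$ graphs $\{\xi=\phi_y(v)\}$ and $\{v=\chi_y(\xi)\}$ through the origin of each $\cN_y$. Both families are invariant under $P_{\pm1}$ in a ball of uniform radius. The derivatives of $\phi_y$ and $\chi_y$ tend to $0$ at the origin, uniformly in $y$ since the maps $P_{\pm1}$ form a $C^1$-precompact family. We define the \emph{height} and the \emph{width} of a small vector $u=\xi\ee+v$ by
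$$h(u)=\xi-\phi_y(v),\qquad w(u)=\|v-\chi_y(\xi)\|.$$
Then $\|u\|$ is comparable to $|h(u)|+w(u)$ and, uniformly as $u\to0$,
\begin{equation}\label{e.direction}
u=h(u)\big(\ee+o(1)\big)+O(w(u)).
\end{equation}
The vector $u$ differs by $h(u)\ee$ from a point of the first graph, and by a vector of $\cN^{cu}$ of norm $w(u)$ from a point of the second. Since the graphs are invariant and uniformly Lipschitz, \eqref{e.poincare} and~\eqref{e.domination} give
\begin{equation}\label{e.onestep}
\begin{aligned}
h(P_{\pm1}(u))&=a_{\pm1}(y)\,h(u)\,\big(1+O(\|u\|)\big),\\
w(P_{-1}(u))&\le e^{-100}a_{-1}(y)\,w(u).
\end{aligned}
\end{equation}

\begin{Lemma}[Distortion]\label{l.distortion}
There are $C_1\ge1$ and a small $\eps>0$, with $C_1\eps\le1/100$, having the following property. Let $y$ be an oriented point, $u\in\cN_y$ and $n\ge0$, and assume that
$$\Sigma:=\sum_{j=0}^na_{-j}(y)\big(|h(u)|+e^{-100j}w(u)\big)\le\eps.$$
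Then for $0\le j\le n$ the point $u_j=P_{-j}(u)$ is defined, the flight time from $u$ to $u_j$ differs from $-j$ by at most $C_1\Sigma$, and
$$|h(u_j)-a_{-j}(y)h(u)|\le\tfrac1{100}\,a_{-j}(y)|h(u)|,\qquad w(u_j)\le e^{-100j}a_{-j}(y)w(u).$$
\end{Lemma}

\begin{proof}
If the estimates hold for the indices less than $j$, then $\sum_{i<j}\|u_i\|\le C\Sigma$. So $u_j$ is defined, and the product of the error factors in~\eqref{e.onestep} is $1+O(\Sigma)$. By~\eqref{e.poincare} the errors on the flight times add up to $O(\Sigma)$. For small $\eps$ this gives the estimates for $j$.
\end{proof}

\subsection{Packing of Pliss points}

For $n\ge1$, a point $y\in\Lambda^*$ is \emph{$n$-Pliss} if $a_{-j}(y)\le e^j$ for $0\le j\le n$. Such points lie in the compact set $\Lambda\setminus V$. The next lemma says that, up to an exponentially small error, they are ordered like points on a line: intervals of large total length attached to them must overlap.

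\begin{Lemma}[Packing]\label{l.packing}
Let $r=\eps/10$. There is $C_0$ with the following property. Consider a finite family of oriented points $y_i$, where $y_i$ is $n_i$-Pliss, and numbers $t_i\in(0,1]$ with $\sum t_i>C_0$. Then there are indices $i\ne i'$ such that $y_i,y_{i'}$ are compatible, $\varphi_s(y_{i'})=\iota_{y_i}(u)$ with $u\in\cN_{y_i}$ and $|s|,|h(u)|,w(u)\le r$, and
$$\text{either}\quad0<h(u)\le t_i\qquad\text{or}\quad|h(u)|<e^{-10\min(n_i,n_{i'})}.$$
\end{Lemma}

\begin{proof}
Take $\eta>0$ very small. Partition the oriented points of $\Lambda\setminus V$ into finitely many sets of compatible points with diameter less than $\eta$. Fix one of these sets and a point $(y_*,\ee_*)$ in it, and let $\Gamma(s)=\iota_{y_*}(s\ee_*)$. For $y$ in this set, extend the height on $\cN_y$ to a function $h_y$ on a flow box, constant along the flow. Near $0$ the derivative of $h_y\circ\Gamma$ lies in $[1/2,2]$, and this function vanishes at a point $\zeta(y)=O(\eta)$.

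\begin{Claim}
Let $y,y'$ be $n$-Pliss points of this set, $H=h_y(y')$, $H'=h_y(\Gamma(\zeta(y')))$ and $\Delta=\max(|H|,|H'|)$. If $\Delta\ge e^{-10n}$, then $|H-H'|\le\Delta/2$.
\end{Claim}

Let $m\le n$ be the least integer with $e^{-10m}\le\Delta$. Project $y'$ and $\Gamma(\zeta(y'))$ to $\cN_y$ and apply Lemma~\ref{l.distortion} for $m$ steps. This is allowed since $\Sigma\le C\Delta^{9/10}+C\eta$ is small. The heights of the two images differ by at least $a_{-m}(y)(|H-H'|-\Delta/50)$. Moreover the orbits of $y$ and $y'$ stay close during these steps, so $a_{-m}(y')\le e^ma_{-m}(y)$.

Seen from $y'$, the point $\Gamma(\zeta(y'))$ has height zero. By Lemma~\ref{l.distortion} at $y'$, the two images are at distance at most $C\eta e^{-100m}a_{-m}(y')$. Hence $|H-H'|\le\Delta/50+C\eta e^{-99m}\le\Delta/2$, which proves the claim.

Now order the points $y_i$ of our set by the values of $\zeta$, and let $i'$ be the successor of $i$. For this pair, $0\le H'\le2(\zeta(y_{i'})-\zeta(y_i))$. By the claim, either $|H|<e^{-10\min(n_i,n_{i'})}$ or $0<H\le4(\zeta(y_{i'})-\zeta(y_i))$. If the conclusion fails, then $t_i<4(\zeta(y_{i'})-\zeta(y_i))$ for every index but the last. Adding these inequalities over all the sets bounds $\sum t_i$ by a constant.
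\end{proof}

\section{Orbits with a divergent sum}\label{s.arc}

\noindent{\bf Standing assumptions.} In Sections~\ref{s.arc} and~\ref{s.torus}, $\Omega\subset\Lambda$ is a compact invariant set such that:
\begin{enumerate}
\item[(A1)] $S^-(y)=\infty$ for every regular $y\in\Omega$;
\item[(A2)] for every $N$ there is $x^N\in\Lambda^*$ whose forward orbit lies in the $1/N$-neighborhood of $\Omega$ in $M$, with $S(x^N)=\infty$ and $\varphi_t(x^N)\ne x^N$ for $0<t\le N+1$.
\end{enumerate}

\begin{Theorem}\label{t.arc}
There is a $C^1$ arc $\gamma\subset\Omega\setminus\sing(X)$ tangent to $\cN^{cs}$ such that $\sup_{t\ge0}\int_\gamma a_{-t}<\infty$.
\end{Theorem}

\noindent{\it Strategy of the proof.}
\begin{itemize}
\item[--] We select a window of times at which the orbit of $x^N$ has a close return of controlled size (Section~\ref{ss.window}).
\item[--] The Packing Lemma gives a much closer return between two distant times of the window (Section~\ref{ss.long}).
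\item[--] The first returns let us walk in the direction $\ee$ through points of the orbit. The second one keeps the walk inside the window (Section~\ref{ss.walk}).
\item[--] The walks converge to $\gamma$ as $N\to\infty$ (Section~\ref{ss.limit}).
\end{itemize}

\noindent{\bf Choice of constants.} We set $A=4/\eps$. Large constants $K$ and $L$ are chosen in this order; the constants $C,c$ do not depend on them. The integer $N$ is even and tends to infinity. The notation $o(\cdot)$ refers to this limit and is uniform in all the times involved.

\smallskip
\noindent{\bf Notations.} We orient $x^N$ and write $x_t=\varphi_t(x^N)$, with the transported orientation. We set $\lambda_t=a_t(x^N)$ and $S(i,j)=\lambda_i+\lambda_{i+1}+\dots+\lambda_j$. Thus $a_{-n}(x_j)=\lambda_{j-n}/\lambda_j$.

\subsection{Returns}

\begin{Lemma}\label{l.growth}
For $j\ge N/2$ we have $\lambda_j=o\big(S(j-N/2,j)\big)$. For $i,j\ge0$ we have $\lambda_{j+i}\le Ce^i\lambda_j$, and $a_i(y)\le Ce^i$ for every regular $y\in\Omega$.
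\end{Lemma}

\begin{proof}
For each $Q>0$ there is $n_Q$ such that $\sum_{i=0}^{n_Q}a_{-i}>Q$ at all the points of $\Lambda^*$ in some neighborhood of $\Omega$. Near the singularities this follows from Lemma~\ref{l.singular}, and elsewhere from (A1) and compactness. The first assertion follows.

Taking $Q=2$, we get $\lambda_{j+i}\le\frac12S(j,j+i)$ for $i\ge n_2$. Hence $S(j,j+i)\le2S(j,j+i-1)$, and $\lambda_{j+i}\le C2^i\lambda_j$. The same argument applies to the orbits in $\Omega$.
\end{proof}

An integer $p\ge0$ is a \emph{Pliss time} if $e^p\lambda_p=\max_{0\le i\le p}e^i\lambda_i$. For $p\ge1$ this means that $x_p$ is $p$-Pliss. If $p$ is the last Pliss time not exceeding $j$, then
\begin{equation}\label{e.pliss}
\lambda_j\le e^{p-j}\lambda_p.
\end{equation}

\begin{Lemma}\label{l.aperiodic}
There is $k_0\ge N$ with the following property. If $b\ge k_0$ is a Pliss time and $x_s=\iota_{x_b}(u)$, with $u\in\cN_{x_b}$, $w(u)\le r$ and $\frac12\le|s-b|\le N$, then $|h(u)|>e^{-5b}$.
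\end{Lemma}

\begin{proof}
Otherwise Lemma~\ref{l.distortion} applies for $b$ steps, with $\Sigma\le2e^{-4b}+2r$. It gives a point $x_{s'}$ with $\frac14\le|s'|\le N+1$ at distance at most $Ce^{-4b}$ from $x_0$. By (A2) this is impossible when $b$ is large.
\end{proof}

\begin{Definition}
A \emph{return} at the integer time $j\ge0$ is a pair $(s,u)\in\RR\times\cN_{x_j}$ such that $x_s=\iota_{x_j}(u)$ is compatible with $x_j$, $0<h(u)\le\eps/2$, and
$$W_j(u):=w(u)\sum_{i=0}^je^{-2(j-i)}\lambda_i/\lambda_j\le\eps/2.$$
Its \emph{depth} is $\lambda_j/h(u)$ and its \emph{lag} is $|s-j|+2C_1W_j(u)$.
\end{Definition}

At a Pliss time, $W_j\le2w$. The term $2C_1W_j$ in the lag compensates for the shear caused by the width, as the next proof shows.

\begin{Lemma}\label{l.pull}
Consider a return at time $j$ with depth $R'$ and lag $\ell$, and $0\le k<j$ with $S(k,j)\le R'/A$. Its image by $P_{k-j}$ is a return at time $k$, with depth in $[0.9R',1.1R']$ and lag at most $\ell+C_1S(k,j)/R'$.
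\end{Lemma}

\begin{proof}
Lemma~\ref{l.distortion} applies with $\Sigma\le S(k,j)/R'+W_j(u)\le\eps$. Let $(s',u')$ be the image. The estimate on the height gives the bounds on the depth and $0<h(u')\le\eps/2$. The estimate on the width gives $W_k(u')\le W_j(u)/2$. Finally $|s'-k|\le|s-j|+C_1\Sigma$, which bounds the lag.
\end{proof}

\subsection{Selection of a window}\label{ss.window}

The divergence of $S(x^N)$ is used through a point-picking argument of a familiar kind, as in Hofer's lemma.

\begin{Proposition}\label{p.window}
For large $N$ there are an integer $k\ge k_0$ and $R>0$ such that, with $\rho_j=A(R+S(k,j))$:
\begin{enumerate}
\item $\lambda_i\le e^{k-i}R$ for $0\le i\le k$;
\item every return at time $k$ with depth $R'\ge R$ has lag greater than $N(1+R/R')$;
\item for every $j\ge k+N$ with $S(k,j)\le LR$, there is a return at time $j$ with lag at most $2N$ and depth in $[R/2,\rho_j]$.
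\end{enumerate}
\end{Proposition}

\begin{proof}
There are finitely many returns at time $k_0$ with lag at most $2N$. So $(k_0,R_0)$ satisfies (1) and (2) when $R_0$ is large. Suppose that $(k,R)$ satisfies (1) and (2), and that (3) fails at some $j$. We check that $(j,R/2)$ satisfies (1) and (2).

For $i\le k$ we have $\lambda_i\le e^{k-i}R\le e^{j-i}R/2$. For $k<i<k+N/2$ we have $\lambda_i\le LR\le e^{j-i}R/2$. For $k+N/2\le i\le j$, Lemma~\ref{l.growth} gives $\lambda_i=o(LR)\le R/2$. This proves (1).

Consider a return at time $j$ with depth $R'\ge R/2$ and lag $\ell$. If $R'\le\rho_j$, then $\ell>2N\ge N(1+R/(2R'))$, because (3) fails at $j$. If $R'>\rho_j$, Lemma~\ref{l.pull} gives a return at time $k$ with depth in $[R,1.1R']$. Hence
$$\ell+\frac{C_1LR}{R'}>N+\frac{NR}{1.1R'},$$
and again $\ell>N(1+R/(2R'))$ for large $N$. This proves (2).

If the process never stopped, it would produce pairs $(k_n,2^{-n}R_0)$ with $k_n\to\infty$ and $S(k_n,k_{n+1})\le2^{-n}LR_0$. This contradicts $S(x^N)=\infty$.
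\end{proof}

We fix such $k$ and $R$. By Lemma~\ref{l.growth},
\begin{equation}\label{e.small}
\lambda_j=o(R)\qquad\text{whenever }j\ge k+N\text{ and }S(k,j)\le LR.
\end{equation}

\subsection{A return with a long lag}\label{ss.long}

\begin{Proposition}\label{p.long}
If $L$ is large enough in terms of $K$, there are Pliss times $b,b'$ such that, with $m=\min(b,b')$, $q=|b-b'|$ and $\nu=m-k$:
\begin{enumerate}
\item $q\ge10N$, $\nu\ge100N$, $\lambda_m\ge R/\nu^2$ and $S(k,m+q)\le LR/2$;
\item there is a point $x_s=\iota_{x_b}(u)$ compatible with $x_b$, where $u\in\cN_{x_b}$, $|s-b'|\le r$, $w(u)\le r$, and
$$\text{either}\quad0<h(u)\le\frac{\lambda_b}{K\rho_b}\qquad\text{or}\quad|h(u)|<e^{-10m}.$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $j_1$ be the last integer with $S(k,j_1)\le LR/2$, and set $\rho_{k-1}=AR$. Since $\lambda_k\le R$ and $\lambda_{j+1}\le C\lambda_j$, we have $\rho_j\le C\rho_{j-1}$ for $j\ge k$. As $\rho_j-\rho_{j-1}=A\lambda_j$, it follows that
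$$\sum_{j=k}^{j_1}\frac{\lambda_j}{\rho_j}\ge c\log\frac{\rho_{j_1}}{\rho_{k-1}}\ge c\log L-C.$$
Group the terms according to the last Pliss time $p\le j$, and use~\eqref{e.pliss}. If $p<k$, then $\lambda_j\le e^{k-j}R$ by Proposition~\ref{p.window}(1), so these terms contribute at most $2$. The terms attached to a time $p\ge k$ contribute at most $2\lambda_p/\rho_p$. So the numbers $t_p=\lambda_p/(K\rho_p)\le1/A$, for the Pliss times $p\in[k,j_1]$, have sum at least $(c\log L-C)/K$.

Cut $[k,j_1]$ into consecutive blocks of $N/2$ integers. We claim that a pair $b\ne b'$ given by Lemma~\ref{l.packing}, for the points $x_p$ and the numbers $t_p$, never lies in a single block. Suppose it does. Then $b\le2\min(b,b')$, so Lemma~\ref{l.aperiodic} excludes the second alternative of Lemma~\ref{l.packing}. The first one gives a return at time $b$ with depth at least $\rho_b$ and lag at most $N/2+1$. By Lemma~\ref{l.pull} there is a return at time $k$ with depth at least $R$ and lag at most $N/2+2$. This contradicts Proposition~\ref{p.window}(2).

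In particular the sum of the $t_p$ over a block is at most $C_0$. Discard the first $200$ blocks, and the remaining times with $\lambda_p<R/(p-k)^2$. This lowers the sum by at most $200C_0+2$. Sort the blocks by their rank modulo $21$. If $L$ is large, the sum over one class exceeds $C_0$. Lemma~\ref{l.packing} applied to this class gives $b$ and $b'$. They lie in distinct blocks, so $q\ge10N$.
\end{proof}

\subsection{Steps, jumps and moves}\label{ss.walk}

When $x_t$ and $x_{t'}$ are close and compatible, we call $\iota_{x_t}^{-1}(x_{t'})$ the \emph{displacement} from $t$ to $t'$.

\begin{Lemma}[Steps]\label{l.step}
For every real $t\in[k+N,m+q]$ there is $t'$ with $|t'-t|\le2N+2$ such that the displacement from $t$ to $t'$ is $\xi(\ee+o(1))$, where
$$c\,\lambda_t/\rho_{\lceil t\rceil}\le\xi\le C\lambda_t/R=o(1).$$
\end{Lemma}

\begin{proof}
Let $j=\lceil t\rceil$, and let $j'$ be the first integer with $S(j,j')\ge R/(4A)$. By~\eqref{e.small}, $j'-j\to\infty$ and $S(j,j')\le R/(2A)$. Thus $S(k,j')\le LR$ and $\rho_{j'}\le2\rho_j$.

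Take the return at time $j'$ given by Proposition~\ref{p.window}(3), and pull it back to time $j$ by Lemma~\ref{l.pull}. We get a return with lag at most $2N+1$, whose height $h$ lies between $c\lambda_j/\rho_j$ and $C\lambda_j/R$. The bound on $W_{j'}$ shows that the width at time $j'$ is at most $e^{2(j'-j)}\lambda_{j'}/S(j,j')$. So the width at time $j$ is at most $4Ae^{-98(j'-j)}\lambda_j/R$. This is $o(h)$, since $\rho_j\le A(1+L)R$. We conclude by using~\eqref{e.direction} and applying $P_{t-j}$.
\end{proof}

The passage from $t$ to $t'$ is called a \emph{step} of \emph{size} $\xi$. If $t\le m$, then $\lambda_t\ge ce^{-\nu}\lambda_m$ by Lemma~\ref{l.growth}, and therefore
\begin{equation}\label{e.early}
\xi\ge ce^{-\nu}/(L\nu^2).
\end{equation}

We next pull back the vector $u$ of Proposition~\ref{p.long}. Since $b$ is a Pliss time, Lemma~\ref{l.distortion} applies for $\nu$ steps: we have $\Sigma\le1/A+2r$ in the first alternative and $\Sigma\le2e^{-9\nu}+2r$ in the second. For real $i\in[0.3\nu,0.7\nu]$, the vector $P_{-i}(u)$ represents a point $x_{s(i)}$, where $s(i)$ is continuous and $|s(i)-(b'-i)|\le1$. By~\eqref{e.direction}, the displacement from $b-i$ to $s(i)$ is
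\begin{equation}\label{e.jump}
\xi(\ee+o(1))+O(e^{-9\nu}),\qquad0\le\xi\le\frac{C\lambda_{b-i}}{K\rho_b},
\end{equation}
with $\xi=0$ in the second alternative. We call the passage from $b-i$ to $s(i)$ a \emph{positive jump}, and the reverse passage a \emph{negative jump}, both of size $\xi$.

We now choose $K$ so large that the size of a negative jump is at most half the size of the step starting at its arrival time $b-i$. This is possible by Lemma~\ref{l.step}, since $\rho_{\lceil b-i\rceil}\le\rho_b$, and the choice does not involve $L$.

\begin{Lemma}\label{l.start}
There is an integer $t_0\in[m-0.6\nu,m-0.4\nu]$ with $x_{t_0}\notin V$.
\end{Lemma}

\begin{proof}
Let $j$ be the last integer of this interval. If the lemma fails, then $\lambda_j\le Ce^{-0.6\nu}LR$ by Lemma~\ref{l.singular}. But $\lambda_j\ge ce^{-0.4\nu}R/\nu^2$ by Lemma~\ref{l.growth}. These bounds are incompatible for large $N$.
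\end{proof}

Since $\nu\ge100N$, from any time within $8N$ of $t_0$ there is a jump which increases the time by $q$, up to an error of $1$. From any time within $8N$ of $t_0+q$ there is a jump which decreases it by $q$, up to the same error. On the interval $\cJ=[t_0-5N,t_0+q+5N]$ we define the \emph{move} from $t$ as follows:
\begin{itemize}
\item[--] if $t\in[t_0,t_0+q]$, make one step;
\item[--] if $t<t_0$, make a step, a jump increasing the time, and a second step;
\item[--] if $t>t_0+q$, make a step, a jump decreasing the time, and a second step.
\end{itemize}
As $q\ge10N$, each move ends in $\cJ$. All the times it visits lie in $[k+N,m+q]$.

\begin{Lemma}\label{l.move}
The displacement of a move is $\xi(\ee+o(1))$ with $\xi>0$. The points it visits are within $C\xi$ of each other, and $\xi\le C\lambda_t/R=o(1)$ for one of the times $t$ it visits. For fixed $N$, the sizes $\xi$ are bounded away from $0$.
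\end{Lemma}

\begin{proof}
For a single step this is Lemma~\ref{l.step}. In the other cases one of the two steps starts at a time at most $m$. By~\eqref{e.early}, the error $O(e^{-9\nu})$ of the jump is negligible compared with the size of that step. The three displacements are measured at points which are $o(1)$-close, so they add up with a relative error $o(1)$. Let $\xi$ be the signed sum of the three sizes. By the choice of $K$, it is at least a third of their unsigned sum. The assertions then follow from Lemma~\ref{l.step} and~\eqref{e.jump}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.arc}}\label{ss.limit}

Along a subsequence of values of $N$, the oriented points $x_{t_0}$ converge to an oriented point $y\in\Omega\setminus V$. Fix a small flow box $U$ around $y$, extend $\ee$ continuously to $\Lambda\cap U$, and choose a $C^1$ function $F$ on $U$, constant along the flow, with $DF\cdot\ee\ge c$ on $\Lambda\cap U$.

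Start at $t_0$ and make moves until their sizes add up to a small fixed number $s_0$. By Lemma~\ref{l.move}, the successive positions form an Euler polygon for the equation $z'=\|X(z)\|\,\ee(z)$, with mesh and relative error tending to $0$. Its vertices lie in $\Lambda$, within $1/N$ of $\Omega$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution $\gamma\colon[0,s_0]\to\Omega\cap U$.

Assign to each move the integer $j=\lfloor t\rfloor$, where $t$ is the time given by Lemma~\ref{l.move}. We claim that the moves assigned to $j$ have total size at most $C\lambda_j/R$. Indeed each move increases $F$ by an amount comparable to its size, so distinct moves sweep intervals of values of $F$ with disjoint interiors. The orbit segment $\{x_t:j\le t\le j+1\}$ crosses $U$ at most $C$ times, so $F$ takes at most $C$ values on it. The interval swept by a move assigned to $j$ lies within $C\lambda_j/R$ of one of these values. The claim follows.

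Fix an integer $n\ge0$. The function $a_{-n}$ is continuous on $\Lambda\cap U$, and $a_{-n}(x_t)\le C\lambda_{j-n}/\lambda_j$ for $t\in[j,j+1]$, with $C$ independent of $n$. Passing to the limit in the Riemann sums, we get
$$\int_0^{s_0}a_{-n}(\gamma(s))\,ds\le\limsup_{N\to\infty}\;C\sum_{j=k+N}^{m+q}\frac{\lambda_j}R\cdot\frac{\lambda_{j-n}}{\lambda_j}\le CL.$$
This bound does not depend on $n$, and the theorem follows.\qed

\section{Center arcs and irrational tori}\label{s.torus}

We keep the assumptions (A1) and (A2), and fix $\delta>0$ very small.

\subsection{Existence of a $\delta$-interval}

A \emph{center arc} at a regular point $y\in\Omega$ is a non-trivial compact $C^1$ arc in a small ball of $\cN_y$ which, seen in $M$, is contained in $\Omega$ and tangent to $\cN^{cs}\oplus\RR X$. By uniform continuity it is a graph over the coordinate $\xi$ with slope at most $1/100$. Holonomies send center arcs to center arcs as long as they remain small. We denote by $|I|$ the length of $I$ in $\cN_y$.

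\begin{Definition}
A \emph{$\delta$-interval} is a center arc $I$ issued from $0$ such that $|P_{-n}(I)|\le\delta$ for all $n\ge0$.
\end{Definition}

Unlike the $\delta$-intervals of~\cite{PS1,CY3}, ours are contained in the invariant set.

\begin{Proposition}\label{p.interval}
There exists a $\delta$-interval.
\end{Proposition}

\begin{proof}
Suppose not. Given a center arc $I_0$ issued from $0$ with $|I_0|\le\delta$, let $I_{n+1}$ be the longest initial part of $P_{-1}(I_n)$ of length at most $\delta$. Then $|I_n|=\delta$ for some $n\ge1$.

When $|I_0|=\delta$, the first such $n$ is uniformly bounded. Otherwise there are arcs of length $\delta$ whose backward iterates remain shorter than $\delta$ for longer and longer times. Their base points lie outside $V$, since $P_{-1}$ expands the center arcs based in $V$. These arcs are tangent to a continuous line field, so a subsequence converges in the $C^1$ topology, and the limit is a $\delta$-interval. Hence there is $c_1>0$ such that, for every $I_0$, we have $|I_n|\ge c_1$ for all large $n$.

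Cut the arc $\gamma$ of Theorem~\ref{t.arc} into a large number $Q$ of short subarcs. Each subarc $\gamma'$ projects along the flow to a center arc $I_0$ at its initial point. Then $I_n=\{\varphi_{-\theta_n(z)}(z):z\in\gamma_n\}$ for nested subarcs $\gamma_n\subset\gamma'$, where $|\theta_0|\le1/4$ and $\theta_{n+1}-\theta_n\in[1/2,2]$. The derivative of $\theta_n$ contributes only in the direction of the flow, which is uniformly transverse to the sections. So $|I_n|\le C\int_{\gamma_n}a_{-\theta_n(z)}(z)\,dz$. Summing over $1\le n\le n_1$ with $n_1$ large, we get
$$\frac{c_1n_1}2\le C\int_0^{3n_1}\Big(\int_{\gamma'}a_{-t}\Big)dt.$$
Adding over the subarcs and using Theorem~\ref{t.arc} bounds $Q$. This is a contradiction, since $Q$ is arbitrary.
\end{proof}

\subsection{Rectangles}

Fix a $\delta$-interval $I\subset\cN_y$. Given an interior point $z$ of $I$ and a small $\eta>0$, consider the rectangle
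$$B=\{z+\xi\ee+v:\ |\xi|\le4\eta,\ \|v\|\le\eta\}.$$
We denote by $C_I$ constants which may depend on $I$.

\begin{Lemma}\label{l.rectangle}
For small $\eta$ the following holds.
\begin{enumerate}
\item The backward orbit of each point of $B$ follows that of $y$ within $C\delta$.
\item There is a continuous map $\pi\colon B\to I$, equal to the identity on $I\cap B$ and injective on each center arc in $B$, such that $u-\pi(u)\notin\pm\cC$.
\item If $u'=\pi(u)$ or $\pi(u')=\pi(u)$, then $\|P_{-n}(u')-P_{-n}(u)\|\le C_Ie^{-99n}\|u'-u\|$ for all $n\ge0$. If $\pi(u')\ne\pi(u)$, this distance is at least $e^{-2n}$ for large $n$.
\item For $p\in B\cap\Lambda$ and $t\ge0$ we have $a_{-t}(p)\le C_Ie^t$.
\end{enumerate}
In particular $P_{-t}(B)$ approaches $\Omega$ uniformly as $t\to+\infty$.
\end{Lemma}

\begin{proof}
Let $u^-,u^+$ be the endpoints of $I$, with $u^+-u^-\in\cC$. Lemma~\ref{l.cone} applied to them, and Lemma~\ref{l.growth}, give
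\begin{equation}\label{e.rates}
ce^{-n}\le a_{-n}(y)\le C_Ie^{C\delta n}.
\end{equation}
For small $\eta$ and $u\in B$, both $u^+-u$ and $u-u^-$ lie in $\cC$. By induction this remains true for the backward iterates, which proves (1).

Take two points of $B\cup I$. By Lemma~\ref{l.cone} and~\eqref{e.rates}, there are two possibilities for the differences of their backward iterates. Either they enter $\cC$ or $-\cC$, stay there, and are eventually larger than $e^{-2n}$; or they never enter $\pm\cC$ and are contracted by $C_Ie^{-99n}$. The second possibility is thus a closed equivalence relation. Distinct points of a center arc are not equivalent.

Given $u\in B$, consider the points $u'\in I$ for which $P_{-n}(u')-P_{-n}(u)$ enters $\cC$, and those for which it enters $-\cC$. They form two disjoint non-empty open subsets of $I$. So some point $\pi(u)\in I$ is equivalent to $u$, and it is unique. The map $\pi$ has a closed graph, hence is continuous. This proves (2) and (3).

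Finally $\|DP_{-n}\|\le Ce^{C\delta n}a_{-n}(y)$ on $B$, by~\eqref{e.poincare} and~\eqref{e.domination}, and the flight times of $P_{-n}$ have modulus at least $n/2$. With~\eqref{e.rates} this gives (4).
\end{proof}

\begin{Lemma}\label{l.periodic}
If $B\cap\Lambda$ contains a periodic point, there is $T$ such that the $\alpha$-limit set of every point of $B$ is a periodic orbit of period at most $T$.
\end{Lemma}

\begin{proof}
Let $p$ be the periodic point and $T_0\ge1$ an even multiple of its period. The map $G=P_{-T_0}$ of $\cN_p$ preserves the orientation $\ee$. By Lemma~\ref{l.rectangle}(1), a point of $B$ projects to a vector $u\in\cN_p$ whose backward orbit follows that of $p$ within $C\delta$.

Apply Lemma~\ref{l.cone} along the orbit of $p$ to $u$ and $G(u)$. If the differences $G^{n+1}(u)-G^n(u)$ eventually lie in $\cC$, or in $-\cC$, the sequence $(G^n(u))$ converges because it is bounded. Otherwise the differences decrease exponentially, by Lemma~\ref{l.rectangle}(4), and the sequence converges again. The limit is fixed by $G$, so it is periodic with period at most $2T_0$.
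\end{proof}

\subsection{The transitive case}

\begin{Proposition}\label{p.torus}
Assume that $\Omega$ is the $\alpha$-limit set of one of its points. Then $\Omega$ is a normally expanded irrational torus, and it is the $\alpha$-limit set of every point in a neighborhood.
\end{Proposition}

\begin{proof}
We center the coordinates $(\xi,v)$ at $z$, order $I$ by $\xi$, and set $J=I\cap\{|\xi|\le\eta\}$. By Lemma~\ref{l.rectangle}(2), the set $\widehat J=\pi^{-1}(J)$ is a neighborhood of $z$ contained in $\{|\xi|\le3\eta\}$. Some point close to $z$ has $\alpha$-limit set $\Omega$. So does its image $u_0$ by $\pi$, which is interior to $J$. Since $\Omega$ contains $I$, it is not a periodic orbit. By Lemma~\ref{l.periodic}, there is no periodic point in $B\cap\Omega$.

\smallskip
\noindent\emph{Step 1: $\Omega$ is minimal.}
Choose $z'>u_0$ in the interior of $J$. The backward orbit of $u_0$ crosses $B$ arbitrarily late and arbitrarily close to $z'$. By Lemma~\ref{l.rectangle}(1), the holonomy $\Pi\colon B\to\cN_y$ along such a piece of orbit is defined on the whole of $B$. By Lemma~\ref{l.rectangle}(3), it contracts the fibers of $\pi$ as strongly as we wish. Moreover, if two points of a fiber have their images in $B$, these images lie in one fiber, because their backward orbits approach each other much faster than $e^{-2n}$.

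The center arc $\Pi(J)$ passes close to $z'$. Its part in $\{|\xi|\le4\eta\}$ therefore lies in $\{\|v\|\le\eta/2\}$, and $\pi$ is strictly monotone on it. Consequently:
\begin{itemize}
\item[--] $J'=\{u\in J:\Pi(u)\in\widehat J\}$ is a compact interval with $u_0$ in its interior;
\item[--] $g=\pi\circ\Pi\colon J'\to J$ is continuous and injective, and $g(u_0)>u_0$;
\item[--] each endpoint of $J'$ belongs to $\partial J$ or is sent by $g$ to $\partial J$;
\item[--] $\Pi(\pi^{-1}(u))\subset\pi^{-1}(g(u))$ for $u\in J'$.
\end{itemize}
If $g(u)=u$, then $\Pi$ contracts the fiber of $u$ into itself, and $\Pi^n(u)$ converges to a periodic point of $B\cap\Omega$. This is excluded, so $g(u)>u$ on $J'$. It follows that the right endpoint of $J'$ is sent to the right endpoint of $J$. By injectivity the left endpoint of $J'$ is not sent to $\partial J$, so it is the left endpoint of $J$. Thus $\Pi$ sends $\{u\in\widehat J:\pi(u)\le u_0\}$ into $\widehat J$.

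Choosing $z'<u_0$ gives a second holonomy which sends the rest of $\widehat J$ into $\widehat J$. So the backward orbit of $u_0$ returns to $B$ with bounded gaps, and $\Omega\subset\varphi_{[-T_1,0]}(B)$ for some $T_1$. In particular $\Omega$ contains no singularity, and each of its orbits meets $B$. Since $z$ is arbitrary and $\eta$ is arbitrarily small, every non-empty compact invariant subset of $\Omega$ contains $I$. It then contains $u_0$, so it is equal to $\Omega$.

We also get $a_{-t}\le C_Ie^t$ on $\Omega$ from Lemma~\ref{l.rectangle}(4). By~\eqref{e.domination}, $\cN^{cu}$ is uniformly expanded over $\Omega$. The orbits which cross the interior of $B$ form a neighborhood of $\Omega$, and their $\alpha$-limit set is $\Omega$.

\smallskip
\noindent\emph{Step 2: $\Omega$ is a surface.}
Take an invariant probability measure on $\Omega$. In a flow box it is the product of time with a transverse measure, which is invariant by holonomy. Let $\widehat\mu$ be this finite measure on a fixed ball of $\cN_y$. By minimality, $\widehat\mu(B)>0$.

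For $p\in B\cap\Omega$, let $Z_\beta(p)\subset\cN_y$ be the closed set of points whose forward orbit follows that of $p$ within $\beta$. The forward orbit of $p$ returns to $B$ at arbitrarily large times. Pulling $B$ back along such a piece of orbit gives a set of measure $\widehat\mu(B)$ which follows $p$ within $C\delta$ up to that time. Hence, for $\beta=C\delta$,
$$\widehat\mu(Z_\beta(p))\ge\widehat\mu(B).$$
A maximal family of points $p_i$ with pairwise disjoint sets $Z_\beta(p_i)$ is therefore finite. For each $p\in B\cap\Omega$, the set $Z_\beta(p)$ meets some $Z_\beta(p_i)$, so $p\in Z_{C\beta}(p_i)$. One of these finitely many closed sets, say $Z_{C\beta}(p_1)$, contains a non-empty open subset $O$ of $\Omega\cap\operatorname{Interior}(B)$.

Read in $\cN_{p_1}$, two distinct points of $Z_{C\beta}(p_1)$ differ by a vector of $\pm\cC$. Otherwise, by Lemma~\ref{l.cone}, all the differences of their forward iterates avoid $\pm\cC$; pulling back from time $n$, their distance is then at most $C_Ie^{-99n}$ for every $n$. So the coordinate $\xi$ of $\cN_{p_1}$ is injective on $O$.

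By minimality, $O$ contains the image of an open subarc of $I$ under a holonomy. This image projects by $\xi$ onto an open interval, so it is open in $O$. Near this arc, $\Omega$ is thus a $C^1$ surface tangent to $\cN^{cs}\oplus\RR X$. By minimality the same holds near every point.

We have shown that $\Omega$ is a closed connected surface carrying a minimal $C^1$ flow. By the classical theorems of Kneser and Poincar\'e (see~\cite[Chapter I]{HH}), such a flow is topologically equivalent to an irrational linear flow of $\TT^2$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{t.main}}

We use the following consequence of Lemma~\ref{l.distortion}.
\begin{enumerate}
\item[$(*)$] If $S^-(y)<\infty$, there is a closed ball $B_0\subset\cN_y$ centered at $0$ such that $P_{-t}(B_0)$ is defined for all $t\ge0$ and its diameter tends to $0$.
\end{enumerate}

\paragraph{\it (a) Non-periodic points.}
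Let $x\in\Lambda^*$ be non-periodic with $S(x)=\infty$, and let $\Omega=\omega(x)$. Late iterates of $x$ satisfy (A2).

Suppose that a subset $B_0$ of a section has an interior point in $\Omega$, and that $P_{-t}(B_0)$ approaches $\Omega$ uniformly. The orbit of $x$ crosses $B_0$ at arbitrarily large times, so by pulling back we get $x\in\Omega$. Then $\Omega$ is transitive and, by Baire's theorem, it is the $\alpha$-limit set of one of its points.

Let us check (A1). If $S^-(y)<\infty$ for a regular $y\in\Omega$, the previous remark applies to the ball $B_0$ of $(*)$. So $x\in\Omega$, and some $u\in B_0$ has $\alpha$-limit set $\Omega$. The holonomy along a late backward return of $u$ close to $0$ sends $B_0$ into itself. By Brouwer's theorem $B_0$ meets a periodic orbit. By $(*)$ this orbit is the $\alpha$-limit set of $u$, so it contains $x$. This is a contradiction.

Hence Section~\ref{s.torus} applies. The same remark, used for the rectangle $B$, gives $x\in\Omega$ and the hypothesis of Proposition~\ref{p.torus}. So $x$ belongs to a normally expanded irrational torus.

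\paragraph{\it (b) Finiteness.}
Suppose that there is a sequence of distinct sets $\Omega_n$ which are either tori obtained in (a), or periodic orbits with $S=\infty$ and periods tending to infinity. We may assume that they converge, for the Hausdorff distance, to a compact invariant set $\Omega$. It satisfies (A2). It also satisfies (A1): a ball as in $(*)$ at a point of $\Omega$ would meet $\Omega_n$ for all large $n$, whereas all its points have the same $\alpha$-limit set.

The rectangle $B$ of Section~\ref{s.torus} meets $\Omega_n$ for all large $n$. For periodic orbits, Lemma~\ref{l.periodic} then bounds the periods, a contradiction. For tori, Lemma~\ref{l.rectangle} gives $\Omega_n\subset\Omega$ for large $n$. So the other tori accumulate on $\Omega_n$, which contradicts the last assertion of Proposition~\ref{p.torus}. This proves the existence of $T$ and of finitely many tori such that~\eqref{e.main} holds.

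\paragraph{\it (c) Stable discs.}
Assume that $S(x)<\infty$. On the invariant plaques $\{w=0\}$, the norm is comparable to $|h|$. If $w(u)=0$ and $|h(u)|\le c/S(x)$, an induction based on~\eqref{e.onestep} gives
$$|h(P_n(u))|\le2a_n(x)|h(u)|\qquad\text{for all }n\ge0.$$
So $\sum_n\|P_n(u)\|<\infty$. By~\eqref{e.poincare}, the flight time from $u$ to $P_n(u)$ equals $n+s+o(1)$ for some $s\in\RR$. Hence $d(\varphi_{t+s}(\iota_x(u)),\varphi_t(x))\to0$. Flowing this arc for a short time gives a stable disc.\qed

\subsection{Proof of Corollary~\ref{c.measure}}

By Theorem~\ref{t.main} and ergodicity, $S$ is finite $\mu$-almost everywhere. The identity $S=1+a_1\cdot S\circ\varphi_1$ can be written $a_1=(1-1/S)\,S/(S\circ\varphi_1)$. Since $S\ge1$, we get
$$a_n(x)\le S(x)\exp\Big(-\sum_{j<n}\frac1{S(\varphi_j(x))}\Big).$$
Moreover $\|\psi_n|_{\cN^{cs}(x)}\|\le Ca_n(x)/\|X(x)\|$. By Birkhoff's theorem the exponent is at most $-\int S^{-1}d\mu<0$.\qed

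\subsection{Proof of Theorem~\ref{t.uniform}}

By domination, the exponent along $\cN^{cs}$ of each periodic orbit is negative. So Theorem~\ref{t.main} gives $S<\infty$ on $\Lambda^*$. Each point of the compact set $\Lambda\setminus V$ has a neighborhood on which $a_n<1/2$ for some $n$, and $a_1<1/2$ on $V\cap\Lambda^*$. Hence $a_t\le Ce^{-ct}$ on $\Lambda^*$.

The passage to the tangent flow is known~\cite{LGW,GY}; we recall it. Let $Y=\|X\|\ee$. Then $D\varphi_1(Y)=a_1\,Y\circ\varphi_1+\beta\,X\circ\varphi_1$ for a bounded function $\beta$. The vector
$$Y-\Big(\sum_{n\ge0}a_n\cdot\beta\circ\varphi_n\Big)X$$
spans the line $E^{ss}$ of the vectors $v\in\cN^{cs}\oplus\RR X$ such that $\|D\varphi_t(v)\|/\|X\circ\varphi_t\|\to0$. This line field is invariant and its angle with $X$ is bounded below. So $\|D\varphi_t|_{E^{ss}}\|$ is comparable to $\|\psi_t|_{\cN^{cs}}\|$.

On the invariant bundle $E^{cu}=\cN^{cu}\oplus\RR X$ the tangent flow is block triangular with bounded entries. Both diagonal blocks dominate $E^{ss}$, hence so does $E^{cu}$. Together with the given splittings on the compact set $\Lambda\cap\sing(X)$, this defines a dominated, hence continuous, splitting over $\Lambda$. At a regular point,
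$$\|D\varphi_t|_{E^{ss}(x)}\|\le Ca_t(x)/\|X(x)\|\longrightarrow0,$$
and $E^{ss}$ is contracted at the singularities. By compactness the contraction is uniform.\qed

\subsection{Proof of Corollary~\ref{c.diffeo}}

Choose a smooth diffeomorphism $f_0$ which is $C^1$-close to $f$. Join the identity to $f_0^{-1}\circ f$ along short geodesics, by an isotopy which is constant near its ends. This isotopy is generated by a time-dependent $C^{1,1}$ vector field. So $f$ is the return map to a global section of a non-singular $C^{1,1}$ vector field on the mapping torus of $f_0$. The suspension of $\Lambda$ has an index-$1$ singular dominated splitting. A normally expanded irrational torus cuts the section along finitely many normally expanded periodic circles with irrational rotation number. It remains to apply Theorems~\ref{t.main} and~\ref{t.uniform}.\qed

\subsection{Necessity of the hypotheses}\label{ss.examples}

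For every $\alpha<1$ there is a $C^{1,\alpha}$ Denjoy diffeomorphism of the circle~\cite[Chapter X]{He}. Its invariant measure has exponent zero and is supported on a Cantor set. Take its product with a circle diffeomorphism having a strongly repelling fixed point, and suspend as above. We get a $C^{1,\alpha}$ vector field for which Theorem~\ref{t.main}, Corollary~\ref{c.measure} and Theorem~\ref{t.uniform} fail.

Next consider a smooth flow with non-degenerate saddles on a surface of genus $2$, which preserves the area and is ergodic for it. Take its product with a flow on the circle having a strongly repelling zero. The invariant surface satisfies all of Definition~\ref{d.singular} except the condition on $W^{ss}(\sigma)$. The area has exponent zero along $\cN^{cs}$, so Corollary~\ref{c.measure} fails without that condition.

\end{document}
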